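\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\real}{real}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
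\newtheorem{remark}[theorem]{Remark}
\newtheorem{para}[theorem]{}

\title{On motivic weight truncations without gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Vaish's theorem that S.~Morel's weight truncations, for three weight profiles, lift to cohomological motives compatibly with realizations. In particular the intersection complex of a threefold has a canonical motivic lift. Over a field, all the orthogonality relations needed turn out to be a single one. Over a base, the $t$-structure is obtained by induction on the dimension of the generators.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{} S.~Morel \cite{Morel} showed that mixed complexes of sheaves can be truncated by weight, and that intersection complexes arise in this way. One expects the same operations on the triangulated category $DM(X)$ of motivic sheaves, but to copy her construction one would need the conjectural motivic $t$-structure. Vaish \cite{V} constructed three such truncations unconditionally, and used one of them to lift the intersection complex of a threefold. The purpose of this article is to give a short proof of his theorem.

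\subsection{}\label{intro:profiles} Following Nair and Vaish \cite{NV}, the weight at which one cuts may depend on the point through a \emph{profile} $D$. At a point $x$ whose closure has dimension $\dim x$, one cuts at
\[
e(x):=D(\dim x)-\dim x .
\]
We are concerned with the following three cases. In each, $\cC$ is a category of cohomological motives on $X$, recalled in \ref{def:coh}.
\[
\begin{array}{l|l|l|l}
D & X & e(x) & \cC\\ \hline
\id & \text{arbitrary} & 0 & DM^{coh}(X)\\
\id+1 & \text{arbitrary} & 1 & DM^{coh}(X)\\
F & \dim X\le 3 & 2,1,1,0\ \text{ for }\dim x=0,1,2,3 & DM^{coh}_{3,dom}(X)
\end{array}
\]

\begin{theorem*}[Vaish]
Let $X$ be of finite type over an arbitrary field $k$, and let $(D,\cC)$ be as in the table.
\begin{itemize}
\item (See \ref{main}, \ref{comparison}) There is a $t$-structure $({}^wDM^{\le D}(X),{}^wDM^{>D}(X))$ on $\cC$. Its two halves consist of the motives with stalks of weight $\le e(x)$, and of those with costalks of weight $>e(x)$.
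\item (See \ref{def:EM}, \ref{independence}) Its truncation $w_{\le D}$ yields a canonical motive $EM^D_X\in{}^wDM^{\le D}(X)$.
\item (See \ref{realization}, \ref{IC}) Let $k$ be finite, a number field or $\mathbb C$. Let $\real$ be a system of triangulated functors from motives to mixed complexes which preserves the constant object and commutes with $f^*,f_*,f_!,f^!$. Then $\real$ commutes with $w_{\le D}$, and
\[
\real(EM^D_X)\cong EC^D_X:=w_{\le D}IC_X .
\]
If $\dim X\le3$, then $\real(EM^F_X)\cong IC_X$.
\end{itemize}
\end{theorem*}

For $D=F$ the proofs in \cite{V} concern irreducible threefolds. Our conventions for the other $X$ are explained in \ref{rem:dom} and \ref{rem:curves}. For $k=\mathbb C$, functors $\real$ as above have since been constructed by Tubach \cite{Tubach}.

\subsection{} The case $D=\id$ goes back to Ayoub--Zucker \cite{AZ} and Vaish \cite{Vw}, and a related Picard truncation is due to Pepin Lehalleur \cite{PL}. The proof in \cite{V} first builds $t$-structures over perfect fields, where orthogonality for $e=2$ is checked in sixteen cases. It also shows that the categories involved are stable under the four functors, and that the $t$-structures spread out. It then applies the punctual gluing theorem of \cite{Vp}. The recent work of Rastogi--Vaish \cite{RV}, which shows that $EM^F_X$ is a Chow motive in characteristic zero, also rests on punctual gluing. We know of no other proof of the full theorem.

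\subsection{} Our proof rests on two observations.

The first concerns an algebraically closed field. Let $\cP$ be generated by the reduced motives of smooth projective varieties, and let $\cQ\subset\cP$ be the kernel of the pairing $(M,N)\mapsto\Hom(\one,M\otimes N(1)[*])$. The six classes ``weight $\le e$'' and ``weight $>e$'', for $e=0,1,2$, can all be taken to be twists of $\cP$, $\cQ$ or their duals. The three orthogonality statements then become the definition of $\cQ$. It remains to put certain motives in $\cQ$, and this takes one dimension count.

The second replaces gluing. Modulo generators of smaller dimension, the motive of a regular $X$-scheme is a birational invariant, and it does not matter whether it is formed with $f_!$ or $f_*$. So it is enough to treat a smooth projective family over a quasi-finite $g:S\to X$, whose motive splits by weight as $A\oplus B$. The object $g_!A$ has the right stalks, $g_*B$ has the right costalks, and $g_*B$ differs from $g_!B$ by generators of smaller dimension. Induction finishes the proof. No stability of $\cC$ under the four functors has to be established, and normal crossing divisors do not appear.

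We use no result of \cite{V} or \cite{Vp}, but we keep several of their ideas. These are the use of Murre's projector, the use of duality for surfaces, and the remark that purity raises the weights of costalks at non-generic points. The formal Lemmas \ref{formal} and \ref{orth} appear in \cite[\S2.1]{V} and \cite[\S3]{Vp}. Lemma \ref{devissage} is a variant of the usual d\'evissage by alterations; compare \cite[\S3.1]{V}.

\subsection*{Outline} Section \ref{sec:prelim} states the standard results that we use. Section \ref{sec:trunc} constructs the $t$-structures and identifies them with those of \cite{V}. Section \ref{sec:app} defines $EM^D_X$ and computes its realization.

\subsection*{Notation} Schemes are separated and of finite type over a field, and locally closed subsets carry the reduced structure. Coefficients are rational. We write $\gen{\cdots}$ for the thick subcategory generated by some objects, that is, their closure under shifts, cones and direct summands. A \emph{geometric point} of $X$ is a morphism $x:\Spec K\to X$ with $K$ an algebraic closure of a residue field.

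\section{Preliminaries}\label{sec:prelim}

\subsection{$t$-structures from orthogonal subcategories}

\begin{lemma}\label{formal}
Let $\cA,\cB$ be thick subcategories of an idempotent complete triangulated category, with $\Hom(\cA,\cB)=0$. Then $(\cA,\cB)$ is a $t$-structure on $\gen{\cA,\cB}$. In particular each of $\cA,\cB$ is the orthogonal of the other in $\gen{\cA,\cB}$.
\end{lemma}
\begin{proof}
We must show that the objects $M$ lying in a triangle $A\to M\to B\to$, with $A\in\cA$ and $B\in\cB$, form a thick subcategory. They are stable under shifts. By orthogonality, a morphism $M\to M'$ between two of them lifts uniquely to $A\to A'$. The $3\times3$ lemma \cite[1.1.11]{BBD} then gives a triangle of the required kind for its cone. By uniqueness, an idempotent of $M$ lifts to an idempotent of $A$. It therefore splits $A\to M$ into a direct sum of two morphisms, whose cones are summands of $B$.
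\end{proof}

\subsection{Covers and alterations}

\begin{para}\label{covers}
A morphism of integral schemes is a \emph{cover} if it is a finite universal homeomorphism followed by a finite \'etale surjection. Fix $X$ over $k$. For integral $X$-schemes, write $Y'\succ Y$ if there is a dominant, generically finite rational map $Y'\dashrightarrow Y$ over $X$. In that case a dense open subset of $Y'$ is a cover of a dense open subset of $Y$, because a finite field extension is purely inseparable over a separable subextension.
\end{para}

\begin{para}\label{dejong}
By de Jong \cite[4.1, 4.2]{dJ}, an integral scheme over a perfect field receives a projective, surjective, generically finite morphism from a smooth connected one.

Call an $X$-scheme \emph{good} if it is connected, projective over $X$, and smooth over a finite purely inseparable extension of $k$. Then \emph{every integral $X$-scheme $Y$ admits a good $Y'\succ Y$.} Indeed, replace $Y$ by the closure in some $\mathbb P^N_X$ of an affine open subset, apply de Jong's theorem to $(Y\otimes_kk^{perf})_{red}$, and descend to a finite subextension.
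\end{para}

\subsection{Motivic sheaves}

\begin{para}\label{facts}
Let $DM(X)$ be the category of constructible Beilinson motives \cite{CD}. It is idempotent complete and has the six functors, with localization and base change. We use the following properties; see \cite[\S2.4, \S\S14--16]{CD}, and \cite[Lectures 4, 20]{MVW} for the last one.
\begin{enumerate}
\item (Duality) If $p$ is smooth and projective of relative dimension $n$, then $p_*\one$ is dualizable, with dual $p_*\one(n)[2n]$.
\item (Purity) If $i$ is an immersion of codimension $c$ between regular schemes, then $i^!\one\cong\one(-c)[-2c]$. Hence $i^!M\cong i^*M(-c)[-2c]$ for dualizable $M$.
\item (Covers) Pullback along a finite universal homeomorphism is an equivalence. Together with the \'etale trace, this shows that $M\to q_*q^*M$ is split injective for every cover $q$.
\item (Continuity) Let $x:\Spec K\to Z$ be a geometric generic point of an integral scheme. Then $DM(K)$ is the $2$-colimit of the categories $DM(S)$, where $S$ runs over the covers of dense affine open subsets of $Z$, equipped with a lift of $x$. By (3), a morphism in $DM(Z)$ which vanishes at $x$ therefore vanishes on a dense open subset.
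\item (Low weights) Over a perfect field, Chow motives embed in $DM$ as a full tensor subcategory, with $p:Y\to\Spec K$ going to $h(Y):=p_*\one$. For $Y$ smooth, projective and connected, and $w\le1$, the group $\Hom(\one,h(Y)(w)[m])$ is $\Q$, $\mathcal O^*(Y)_\Q$, $\Pic(Y)_\Q$ for $(m,w)=(0,0),(1,1),(2,1)$ respectively. Otherwise it is zero.
\end{enumerate}
\end{para}

\begin{para}\label{stalks}
Let $x$ be a geometric point of $X$, with closure $i:Z\to X$. The \emph{stalk} of $M\in DM(X)$ is $x^*M$. Its \emph{costalk} $x^!M$ is the stalk of $i^!M$ at $x$. For $g:S\to X$ quasi-finite we have
\[
x^*g_!M\cong\bigoplus_s s^*M,\qquad x^!g_*M\cong\bigoplus_s s^!M,
\]
where $s$ runs over the lifts of $x$ to $S$. This follows by base change, since $g^{-1}(Z)\to Z$ is finite over a dense open subset and each $s$ is a generic point of $g^{-1}(Z)$.
\end{para}

\subsection{The Picard motive}\label{sec:picard}
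In this subsection $T$ and $Y$ are connected smooth projective varieties over an algebraically closed field. Let $P_Y$ be the Picard variety of $Y$. Let $\tilde h(Y)$ be the cone of the unit $\one\to h(Y)$, which is split by any point of $Y$.

\begin{theorem}[Murre \cite{Murre}; see {\cite[\S3, 4.4, 4.5]{Scholl}}]\label{murre}
There is a decomposition $h(Y)=\one\oplus h^1(Y)\oplus h^{>1}(Y)$, whose first summand is the unit, such that:
\begin{enumerate}
\item $h^1(Y)^\vee\cong h^1(Y)(1)[2]$;
\item $\Hom(h^1(T),h^1(Y))\cong\Hom(P_T,P_Y)_\Q$, compatibly with composition;
\item $h^{>1}(Y)\cong\one(-1)[-2]$ if $Y$ is a curve.
\end{enumerate}
\end{theorem}

\begin{para}\label{classical}
We need two classical facts about abelian varieties. First, the quotient of $\Pic(T\times Y)_\Q$ by the pullbacks from $T$ and $Y$ is the finite dimensional space $\Hom(\Alb_T,P_Y)_\Q$ \cite[3.9]{Scholl}. Here $\Alb_T$ is dual, hence isogenous, to $P_T$.

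Second, every abelian variety is a quotient of a Jacobian \cite[10.1]{Milne}. By Poincar\'e reducibility there are thus a curve $C$ and an abelian variety $Y'$ with $P_C$ isogenous to $P_Y\times P_{Y'}$. By \ref{murre}(2),
\[
h^1(C)\cong h^1(Y)\oplus h^1(Y').
\]
\end{para}

\section{Weight truncations of cohomological motives}\label{sec:trunc}

\subsection{Cohomological motives modulo smaller dimension}
Fix $X$ and one of the cases of \S\ref{intro:profiles}. For $f:Y\to X$ put $h_!(Y)=f_!\one$ and $h_*(Y)=f_*\one$.

\begin{definition}\label{def:coh}
Let
\[
\cC_n=DM^{coh}_n(X):=\gen{\,h_*(Y)(-r)\mid Y\text{ good},\ \dim Y\le n,\ r\ge0\,},\qquad \cC_{-1}=0 .
\]
For $D=\id$ or $\id+1$, call every integral $X$-scheme \emph{admissible}. For $D=F$, call it admissible if it has dimension $\le2$, or has dimension $3$ and dominates a positive dimensional irreducible component of $X$. Put
\[
\cC:=\gen{\,h_*(Y)(-r)\mid Y\text{ good and admissible},\ r\ge0\,}.
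\]
This category is denoted $DM^{coh}(X)$ in the first two cases and $DM^{coh}_{3,dom}(X)$ in the third. In the first two cases the twists are redundant, since $h_*(Y)(-r)[-2r]$ is a summand of $h_*(Y\times\mathbb P^r)$.

If $Y$ is admissible, so is every $Y'\succ Y$, and so is every integral $X$-scheme of smaller dimension.
\end{definition}

\begin{remark}\label{rem:dom}
For $X$ irreducible of positive dimension, $DM^{coh}_{3,dom}(X)$ is the category of \cite[\S3.1]{V}. For $X$ a point our definition gives $DM^{coh}_2(X)$, which is the category used at closed points in \cite{V}. Truncating at weight $2$ the motive of a threefold lying over a closed point is treated neither there nor here.
\end{remark}

\begin{lemma}\label{devissage}
Let $Y$ be a regular connected $X$-scheme of dimension $n$.
\begin{enumerate}
\item The cone of $h_!(Y)\to h_*(Y)$ lies in $\cC_{n-1}$.
\item If $Y'\succ Y$ is regular, then $h_!(Y)\in\gen{h_!(Y'),\cC_{n-1}}$.
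\item The motives $h_!(Y)$ and $h_*(Y)$ lie in $\cC_n$. If $Y$ is admissible, they lie in $\cC$.
\end{enumerate}
\end{lemma}
\begin{proof}
We induct on $n$. For $V\subset Y$ dense and open, the map in (1) for $V$ factors as
\[
h_!(V)\to h_!(Y)\to h_*(Y)\to h_*(V).
\]
Stratify $Y\setminus V$ by regular connected subschemes $Z$. By localization and purity, the cone of the first arrow is generated by the $h_!(Z)$, and that of the last by the $h_*(Z)(\dim Z-n)$. Both cones lie in $\cC_{n-1}$, by (3) in smaller dimension. So statements (1) and (2) are unaffected when $Y$ and $Y'$ are replaced by dense open subsets.

Given a regular $Y'\succ Y$, we may thus suppose that $Y'\to Y$ is a cover. By \ref{facts}(3), the arrow $h_!(Y)\to h_*(Y)$ is then a direct summand of the arrow $h_!(Y')\to h_*(Y')$. This proves (2), and shows that (1) for $Y'$ implies (1) for $Y$.

Now take a good $Y'\succ Y$, by \ref{dejong}. It is proper over $X$, so $h_!(Y')=h_*(Y')$. This gives (1), and (3) follows from (1) and (2).
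\end{proof}

\subsection{Weights over an algebraically closed field}
Let $K$ be algebraically closed, and let $T,Y$ be as in \S\ref{sec:picard}. For $M\in DM(K)$ put $H^m(M):=\Hom(\one,M(1)[m])$. Define thick subcategories of $DM(K)$, consisting of dualizable objects, by
\[
\cP:=\gen{\,\tilde h(T)\mid\text{all }T\,},\qquad
\cQ:=\{N\in\cP\mid H^*(M\otimes N)=0\text{ for all }M\in\cP\}.
\]

\begin{lemma}\label{key}
The category $\cQ$ contains $h(Y)(-r)$ for $r\ge1$, and it contains $h^{>1}(Y)$.
\end{lemma}
\begin{proof}
Up to shift these motives are summands of $\tilde h(Y\times\mathbb P^r)$ and $\tilde h(Y)$, so they lie in $\cP$. It suffices to test them against $M=\tilde h(T)$.

By \ref{facts}(5), the pullback $H^*(h(Y)(-r))\to H^*(h(T\times Y)(-r))$ is bijective: both sides are $\Q$ in degree $0$ if $r=1$, and both vanish if $r>1$. So its cokernel $H^*(\tilde h(T)\otimes h(Y)(-r))$ is zero.

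Next, $H^m(\tilde h(T)\otimes\tilde h(Y))$ is the quotient of $H^m(h(T\times Y))$ by the pullbacks from the two factors. Units on $T\times Y$ are constant, so this vanishes for $m\ne2$. For $m=2$ it is $\Hom(\Alb_T,P_Y)_\Q$, by \ref{classical}. By \ref{murre}, it has the direct summand
\[
H^2(h^1(T)\otimes h^1(Y))\cong\Hom(h^1(T),h^1(Y))\cong\Hom(P_T,P_Y)_\Q ,
\]
which has the same finite dimension. So the remaining summands vanish, and among them is $H^2(\tilde h(T)\otimes h^{>1}(Y))$.
\end{proof}

\begin{definition}\label{def:W}
For $e=0,1,2$ we define the motives \emph{of weight $\le e$} and \emph{of weight $>e$} by
\[
\begin{array}{lll}
W_{\le0}=\cQ^\vee(-1),\qquad & W_{\le1}=\cP^\vee(-1),\qquad & W_{\le2}=\cQ^\vee(-2),\\[2pt]
W_{>0}=\cP, & W_{>1}=\cQ, & W_{>2}=\cP(-1).
\end{array}
\]
Since $\Hom(N^\vee(-1),M)=H^0(M\otimes N)$, the definition of $\cQ$ says that
\[
\Hom(W_{\le e},W_{>e})=0\qquad(e=0,1,2).
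\]
By \ref{key} we have $\cP\supset\cQ\supset\cP(-1)$. So $W_{\le e}$ increases with $e$, and $W_{>e}$ decreases.
\end{definition}

\begin{proposition}\label{table}
Let $n=\dim Y$ and $r\ge0$, and suppose $n\le2$ if $e=2$. Then $h(Y)(-r)\cong A\oplus B$ with $A\in W_{\le e}$ and $B\in W_{>e}$, as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l|l}
 & \text{case} & A & B\\ \hline
1 & 2r>e & 0 & h(Y)(-r)\\
2 & 2r=e & \one(-r) & \tilde h(Y)(-r)\\
3 & r=0,\ e=1 & \one\oplus h^1(Y) & h^{>1}(Y)\\
4 & r=0,\ e=2,\ n\le1 & h(Y) & 0\\
5 & r=0,\ e=2,\ n=2 & h^{>1}(Y)^\vee(-2)[-4] & h^1(Y)(-1)[-2]\oplus\one(-2)[-4]
\end{array}
\]
\end{proposition}
\begin{proof}
The decomposition in row 5 is the dual of that in row 3, by $h(Y)\cong h(Y)^\vee(-2)[-4]$ and \ref{murre}(1). In each row, $B\in W_{>e}$ by \ref{key} and the definition of $\cP$.

For $e=0,1,2$, the condition on $A$ reads $A^\vee(-1)\in\cQ$, $A^\vee(-1)\in\cP$, $A^\vee(-2)\in\cQ$ respectively. In rows 2 to 5 the object to be tested is
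\[
\one(-1),\qquad \one(-1)\oplus h^1(Y)[2],\qquad h(Y)(n-2)[2n],\qquad h^{>1}(Y)[4].
\]
By \ref{key}, the second lies in $\cP$ and the other three lie in $\cQ$.
\end{proof}

\subsection{Truncations over a base}

\begin{definition}\label{def:t}
With $x$ running over the geometric points of $X$, put
\begin{align*}
{}^wDM^{\le D}(X)&:=\{M\in\cC\mid x^*M\in W_{\le e(x)}\text{ for all }x\},\\
{}^wDM^{>D}(X)&:=\{M\in\cC\mid x^!M\in W_{>e(x)}\text{ for all }x\}.
\end{align*}
These are thick subcategories of $\cC$.
\end{definition}

\begin{lemma}\label{orth}
If $M\in{}^wDM^{\le D}(X)$ and $N\in{}^wDM^{>D}(X)$, then $\Hom(M,N)=0$.
\end{lemma}
\begin{proof}
We show by Noetherian induction that $\Hom(i^*M,i^!N)=0$ for each closed subset $i:Z\to X$. A morphism $i^*M\to i^!N$ vanishes at a geometric generic point of $Z$, by \ref{def:W}. By \ref{facts}(4) it vanishes on a non-empty open $V\subset Z$. By localization it then comes from the corresponding group for $Z\setminus V$, which is zero.
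\end{proof}

\begin{proposition}\label{families}
Let $Y_0$ be good and admissible, and let $r\ge0$. There are morphisms
\[
Y\xrightarrow{\ p\ }S\xrightarrow{\ g\ }X
\]
and a decomposition $p_*\one(-r)\cong A\oplus B$ with the following properties.
\begin{enumerate}
\item $S$ is regular, and $g$ is a cover of a regular connected locally closed subset $U\subset X$. The morphism $p$ is smooth and projective with geometrically connected fibres, and $Y\succ Y_0$.
\item At a geometric generic point $\eta$ of $S$, the decomposition is that of \ref{table} for $e=e(\eta)$.
\item $g_!A\in{}^wDM^{\le D}(X)$ and $g_*B\in{}^wDM^{>D}(X)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\eta:\Spec K\to X$ be a geometric generic point of the image of $Y_0$, and let $e=e(\eta)$. Apply de Jong's theorem to an irreducible component of $Y_0\times_X\Spec K$. This gives a connected smooth projective $Y_K$ of dimension $\dim Y_0-\dim\eta$ which dominates $Y_0$. If $e=2$, then $\eta$ is closed and $\dim Y_K\le2$ by admissibility. So \ref{table} applies to $Y_K$.

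Spreading out $Y_K$ and its map to $Y_0$ gives $p$ and $g$ as in (1). By continuity we can choose $S$ so that the decomposition of \ref{murre} and the isomorphism \ref{murre}(1) also spread out:
\[
p_*\one\cong\one\oplus N^1\oplus N^{>1},\qquad (N^1)^\vee\cong N^1(1)[2],
\]
where the first summand is the unit. Define $A$ and $B$ over $S$ by the formulas of \ref{table}. They are dualizable and satisfy (2). The objects $g_!A$ and $g_*B$ are summands of $h_!(Y)(-r)$ and $h_*(Y)(-r)$, so they lie in $\cC$ by \ref{devissage}(3).

Let $s$ be a geometric point of $S$, of codimension $c$, with image $x$ in $X$. By \ref{stalks} and purity, it remains to show that
\[
s^*A\in W_{\le e(x)},\qquad s^*B(-c)\in W_{>e(x)} .
\]
For $c=0$ this is (2). If $c>0$, then $\eta$ is not closed, so $e\le1$ and we are in one of the rows 1 to 3. The motives $s^*N^1$ and $s^*N^{>1}$ are summands of $\tilde h(Y_s)$, so they lie in $\cP$. Hence $s^*B\in\cP$ (in row 1 use \ref{key}), and
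\[
s^*B(-c)\in\cP(-1)=W_{>2}\subset W_{>e(x)}.
\]
Also $\one\in W_{\le0}$, and $s^*N^1\cong(s^*N^1)^\vee(-1)[-2]\in W_{\le1}$. Hence $s^*A\in W_{\le e}$, and $e\le e(x)$.
\end{proof}

\begin{theorem}\label{main}
The pair $({}^wDM^{\le D}(X),{}^wDM^{>D}(X))$ is a $t$-structure on $\cC$. Its two halves are generated by the objects $g_!A$, respectively $g_*B$, of \ref{families}.
\end{theorem}
\begin{proof}
Let $\cA$ and $\cB$ be the thick subcategories generated by these objects, and let $\cT=\gen{\cA,\cB}\subset\cC$. We show by induction on $n$ that $h_*(Y_0)(-r)\in\cT$ for all $r\ge0$ and all good admissible $Y_0$ of dimension $n$. The induction hypothesis gives $\cC_{n-1}\subset\cT$.

Take $Y,g,A,B$ as in \ref{families}. The cone of $g_!B\to g_*B$ is a summand of the cone of $h_!(Y)(-r)\to h_*(Y)(-r)$. By \ref{devissage}(1) it lies in $\cC_{n-1}$. Therefore $g_!B\in\cT$, and so
\[
h_!(Y)(-r)\cong g_!A\oplus g_!B\in\cT .
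\]
By \ref{devissage}(2), the motive $h_*(Y_0)(-r)=h_!(Y_0)(-r)$ lies in $\cT$ as well. Thus $\cT=\cC$.

By \ref{families}(3), \ref{orth} and \ref{formal}, the pair $(\cA,\cB)$ is a $t$-structure on $\cC$. Finally, ${}^wDM^{\le D}(X)$ contains $\cA$ and is left orthogonal to $\cB$, so it equals $\cA$. In the same way ${}^wDM^{>D}(X)=\cB$.
\end{proof}

\begin{para}
This completes the construction. We check that it gives the categories of \cite[\S\S3.2--3.3]{V}, which are defined using perfect rather than algebraic closures.

Let $x$ be a point of $X$, let $e=e(x)$ and let $L=k(x)^{perf}$. Let $\cC(L)$ be $DM^{coh}(L)$ if $e\le1$, and $DM_2^{coh}(L)$ if $e=2$. Murre's construction can be made over $L$ and commutes with field extension. It splits each generator $h(Y)(-r)$ of $\cC(L)$ as $A\oplus B$, and over $\bar L$ this splitting is a sum of those in \ref{table}. (For $e\le1$ one takes $r=0$.) Let $\cA(L)$ and $\cB(L)$ be generated by these $A$ and these $B$.

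These are the categories which \cite{V} attaches to $x$. The generators of $\cA(L)$ listed there have $\dim Y\le e$, but this makes no difference. Indeed $h^0(Y)$ is the motive of a finite $L$-scheme, and $h^1(Y)$ is a summand of $h^1$ of a curve, by \ref{classical} and \ref{facts}(3),(4).
\end{para}

\begin{proposition}\label{comparison}
An object of $\cC$ lies in ${}^wDM^{\le D}(X)$ if and only if its stalks over all the fields $L$ lie in $\cA(L)$. It lies in ${}^wDM^{>D}(X)$ if and only if its costalks lie in $\cB(L)$.
\end{proposition}
\begin{proof}
Extension to $\bar L$ carries $\cA(L)$ into $W_{\le e}$ and $\cB(L)$ into $W_{>e}$, so the conditions are sufficient. This extension is faithful by \ref{facts}(4). So $(\cA(L),\cB(L))$ is a $t$-structure on $\cC(L)$, by \ref{formal}. By faithfulness again, an object of $\cC(L)$ which lands in $W_{\le e}$ is left orthogonal to $\cB(L)$, and hence lies in $\cA(L)$. Likewise one which lands in $W_{>e}$ lies in $\cB(L)$.

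By \ref{main}, it remains to see that the stalks of $g_!A$ and the costalks of $g_*B$ lie in $\cC(L)$. Up to shift they are summands of $h(Z)(-r')$, where $r'\ge0$ and $Z=(Y\times_X\Spec L)_{red}$. This scheme is empty, or smooth and projective of dimension $\dim Y-\dim U$. For $D=F$ that dimension is at most $2$, by admissibility.
\end{proof}

If $D=F$ and $X$ is an irreducible threefold, we even have $\dim Z\le\max(0,2-\dim x)$ in this proof. So the dimension bounds that \cite{V} imposes on costalks in this case hold automatically.

\section{Applications}\label{sec:app}

\subsection{The truncated motives}

\begin{definition}\label{def:EM}
Let $\nu:\tilde X\to X$ be the normalization of $X_{red}$, and let $X^\circ$ be the regular locus of $\tilde X$. Its components are admissible, so $h_*(X^\circ)\in\cC$ by \ref{devissage}(3). We put
\[
EM^D_X:=w_{\le D}\,h_*(X^\circ).
\]
\end{definition}

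The next statement shows that this is the motive constructed in \cite{V}.

\begin{proposition}\label{independence}
If $D=F$, suppose that $X$ has no irreducible component of dimension $1$. Then for every regular dense open subset $j:U\to X$, restriction induces an isomorphism $EM^D_X\cong w_{\le D}\,j_*\one_U$.
\end{proposition}
\begin{proof}
The scheme $U$ is dense and open in $X^\circ$, and $j_*\one_U=h_*(U)\in\cC$. We must show that the fibre of $h_*(X^\circ)\to h_*(U)$ lies in ${}^wDM^{>D}(X)$. By \ref{stalks} and purity, its costalk at $x$ is a sum of motives $\one(-c)[-2c]$. There is one for each lift of $x$ to $X^\circ\setminus U$, and $c\ge1$ is the codimension of that lift. The hypothesis excludes the case $c=1$, $e(x)=2$. So $2c>e(x)$, and row 1 of \ref{table} applies.
\end{proof}

\begin{remark}\label{rem:curves}
On a smooth curve $j_*\one_U$ already lies in ${}^wDM^{\le F}(X)$, so its truncation does depend on $U$. This is why we use $X^\circ$ in \ref{def:EM}.
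\end{remark}

\subsection{Realizations and the intersection complex}

\begin{para}\label{mixed}
Let $k$ be finite, a number field or $\mathbb C$. Let $D^b(X)$ be the corresponding category of mixed complexes, from \cite{BBD}, \cite{MorelQ} or \cite{Saito}. Weights of lisse sheaves are taken pointwise, so that the constant sheaf $\Q$ has weight $0$. For $p$ smooth and projective, $R^mp_*\Q$ is lisse and pure of weight $m$.

The $t$-structure $({}^wD^{\le D}(X),{}^wD^{>D}(X))$ of \cite[\S3]{Morel} and \cite[\S3.1]{NV} is described as follows. Given a complex $M$, take a sufficiently fine stratification of $X$ by smooth connected $i_T:T\to X$, and write $e(T)=D(\dim T)-\dim T$. Then $M\in{}^wD^{\le D}(X)$ if the cohomology sheaves of each $i_T^*M$ are lisse of weights $\le e(T)$. Similarly $M\in{}^wD^{>D}(X)$ if those of each $i_T^!M$ are lisse of weights $>e(T)$.

Suppose given triangulated functors $\real:DM(X)\to D^b(X)$, for all $X$ of finite type over $k$, which send $\one$ to $\Q$ and commute with $f^*,f_*,f_!,f^!$. They also commute with negative twists, since $M(-1)[-2]\cong\pi_!\pi^*M$ for $\pi:\mathbb A^1_X\to X$.
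\end{para}

\begin{theorem}\label{realization}
The functor $\real$ sends ${}^wDM^{\le D}(X)$ into ${}^wD^{\le D}(X)$, and ${}^wDM^{>D}(X)$ into ${}^wD^{>D}(X)$. Hence it commutes with $w_{\le D}$ on $\cC$.
\end{theorem}
\begin{proof}
By \ref{main} it suffices to treat $g_!A$ and $g_*B$. We keep the notation of \ref{families} and its proof. We have assumed nothing about the action of $\real$ on correspondences, so we identify $\real A$ and $\real B$ by counting ranks.

For $M\in DM(K)$, spread $M$ out to a motive $M'$ on some cover as in \ref{facts}(4), and put
\[
b(M)=\sum_m\bigl(\text{generic rank of }\cH^m(\real M')\bigr)\,t^m .
\]
This does not depend on $M'$, because $\real$ commutes with pullback. It is additive in direct sums and unchanged by negative twists. For $V$ smooth and projective over $K$, $b(h(V))$ is the Poincar\'e polynomial of $V$.

We claim that $b(h^1(Y_K))=b_1(Y_K)\,t$, where $b_1(Y_K)=2\dim P_{Y_K}$ is the first Betti number. For curves this follows from \ref{murre}(3). In general write $h^1(C)\cong h^1(Y_K)\oplus h^1(Y')$ as in \ref{classical}. Then $b(h^1(Y_K))=at$ and $b(h^1(Y'))=a't$, with
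\[
a\le b_1(Y_K),\qquad a'\le b_1(Y'),\qquad a+a'=b_1(C)=b_1(Y_K)+b_1(Y').
\]
This forces $a=b_1(Y_K)$, as claimed.

It follows that, in each row of \ref{table}, $b(\eta^*A)$ is the part of the Poincar\'e polynomial of $Y_K$ in degrees $m\le e-2r$, and $b(\eta^*B)$ is the rest. (In row 5, compute $b(\eta^*B)$ and use $b_3=b_1$.) Now
\[
\cH^m(\real A)\oplus\cH^m(\real B)\cong R^mp_*\Q(-r)
\]
is lisse on $S$ and pure of weight $m+2r$. So the cohomology sheaves of $\real A$ are lisse of weights $\le e$, and those of $\real B$ are lisse of weights $>e$. The same holds for their direct images under the cover $S\to U$.

On a stratum $T$ outside $U$, both $i_T^*g_!\real A$ and $i_T^!g_*\real B$ vanish. On a stratum $T\subset U$ of codimension $c$, the functor $i_T^*$ preserves the weights of lisse sheaves and $i_T^!$ raises them by $2c$. Since $e\le e(T)\le e+c$, the conditions of \ref{mixed} hold.
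\end{proof}

We normalize the intersection complex $IC_X$ so that it restricts to $\Q$, in degree $0$, on a dense open subset.

\begin{corollary}\label{IC}
We have $\real(EM^D_X)\cong w_{\le D}IC_X=EC^D_X$. If $\dim X\le3$, then $\real(EM^F_X)\cong IC_X$.
\end{corollary}
\begin{proof}
We have $IC_X=\nu_*IC_{\tilde X}$, and $IC_{\tilde X}$ is pure of weight $0$. Let $T$ be a stratum of $\tilde X$ of codimension $c\ge1$. By the support conditions, $i_T^*IC_{\tilde X}$ lives in degrees $<c$ and $i_T^!IC_{\tilde X}$ in degrees $>c$. By purity of $IC_{\tilde X}$, their cohomology sheaves have weights $<c$ and $>c$ respectively. Direct image under the finite map $\nu$ preserves these bounds, after refining the strata.

The fibre of the restriction map $IC_X\to\real h_*(X^\circ)$ is $\nu_*i_*i^!IC_{\tilde X}$, where $i$ is the inclusion of $\tilde X\setminus X^\circ$. This subset has codimension $\ge2$. So the $!$-restrictions of the fibre to strata have cohomology of weights $>2$, and the fibre lies in ${}^wD^{>D}(X)$. By \ref{realization},
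\[
w_{\le D}IC_X\cong w_{\le D}\real h_*(X^\circ)\cong\real(EM^D_X).
\]
If $\dim X\le3$ and $D=F$, then $c-1\le2-\dim T\le e(T)$ for every stratum as above. On the open strata the weight is $0$. Hence $IC_X\in{}^wD^{\le F}(X)$, that is, $w_{\le F}IC_X=IC_X$.
\end{proof}

\end{document}
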